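\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{facts}[theorem]{Facts}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf{Remark}}
\newtheorem{notation}[theorem]{\bf{Notation}}
\newtheorem{construction}[theorem]{\bf{Construction}}
\newtheorem{openquestions}[theorem]{\bf{Open questions}}

\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\mpl}{mpl}
\DeclareMathOperator{\Ret}{Ret}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ab}{ab}

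\begin{document}

\title[Multipermutation level and commutators]{Multipermutation level and the commutator subgroup of the Yang--Baxter permutation group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Yang--Baxter equation, multipermutation solution, permutation group, brace}
\subjclass[2020]{Primary 16T25, 20B35, 16N20}

\begin{abstract}
Gateva-Ivanova and Cameron showed that a square-free involutive solution of the Yang--Baxter equation with abelian permutation group $\Gcal$ and $t$ orbits has multipermutation level at most $t$. We extend this bound to every finite square-free multipermutation solution: the level is at most $t+O((\log|\Gcal'|)^{3/2})$, where $\Gcal'$ is the commutator subgroup. Moreover, $t$ may be replaced by the largest $m$ such that $\binom{m-1}{\lfloor (m-1)/2\rfloor}$ does not exceed the number of generators of $\Gcal/\Gcal'$. For abelian $\Gcal$ this second bound is exact. Solutions with four orbits and $\Gcal$ of class $2$ show that an error term of order $\log|\Gcal'|$ is unavoidable.
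\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A set-theoretic solution of the Yang--Baxter equation is a set $X$ together with a bijection $r$ of $X\times X$ such that
\[
r^{12}r^{23}r^{12}=r^{23}r^{12}r^{23}
\]
on $X\times X\times X$. When $r$ is involutive and nondegenerate, each $x\in X$ defines a permutation $\Lcal_x$ of $X$, and these generate the permutation group $\Gcal=\Gcal(X,r)$. Identifying points which define the same permutation gives the retraction $\Ret X$ of \cite{ESS}. If finitely many retractions reduce $X$ to a point, then $X$ is a multipermutation solution, and the number of steps is its level $\mpl X$.

Gateva-Ivanova and Cameron \cite{GC} asked how the level is related to the structure of $\Gcal$. For a square-free solution with $t$ orbits they proved that
\begin{equation}\label{GCbound}
\Gcal\ \text{abelian}\quad\Longrightarrow\quad \mpl X\le t .
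\end{equation}
Ced\'o, Jespers and Okni\'nski proved independently that finite square-free solutions with abelian $\Gcal$ are retractable \cite{CJO10}. In \cite{CJO14} they removed the square-free hypothesis from that statement, and gave square-free examples of every level with $\Gcal$ elementary abelian. Gateva-Ivanova \cite{GI18} obtained retractability under a different hypothesis on $\Gcal$, her condition \textbf{lri}.

The hypothesis in (\ref{GCbound}) cannot simply be deleted. There are irretractable square-free solutions \cite{V,BCJO}, and \cite{GC} contains multipermutation solutions with two orbits and arbitrarily large level. In this paper we show that the failure of (\ref{GCbound}) for multipermutation solutions is controlled by the commutator subgroup $\Gcal'$. For $d\ge1$ put
\[
\mu(d)=\max\Big\{m\ge1 : \binom{m-1}{\lfloor (m-1)/2\rfloor}\le d\Big\}.
\]
By Stirling's formula, $\mu(d)=\log_2d+\frac12\log_2\log_2d+O(1)$ for $d\geq 2$. Our main result says that every finite square-free multipermutation solution with $t$ orbits, and with $\Gcal/\Gcal'$ generated by $d$ elements, satisfies
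\begin{equation}\label{mainbound}
\mpl X\le\min\{t,\mu(d)\}+O\big((\log|\Gcal'|)^{3/2}\big).
\end{equation}
The constants are explicit, and the error term is zero when $\Gcal$ is abelian.

The paper is arranged as follows.

Section \ref{prelim} collects the facts we need about the brace structure on $\Gcal$, introduced by Rump \cite{R07}, and proves a lemma on central ideals.

Section \ref{abelian} treats abelian $\Gcal$. Theorem \ref{thmabelian} gives $\mpl X\le\mu(d)$, with no restriction on the size of $X$ or on the number of orbits. It also shows that this is best possible, among $p$-groups for each prime $p$.

Section \ref{general} contains the main results. Theorem \ref{thmmain} is the explicit form of (\ref{mainbound}). When $\Gcal$ is nilpotent of bounded class, it reduces the error term to $O(\log|\Gcal'|\log\log|\Gcal'|)$. It rests on Theorem \ref{thmreduction}, which bounds the number of retractions needed to make the permutation group abelian; one part of that theorem applies to all finite multipermutation solutions, square-free or not. Theorem \ref{thminfinite} covers square-free solutions of arbitrary cardinality. It gives $\mpl X\le t+(t+1)\log_2|\Gcal'|$ for multipermutation solutions, and it bounds the length of the retraction process for the others.

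In Section \ref{classtwo} we adapt a construction of Bachiller, Ced\'o, Jespers and Okni\'nski \cite{BCJO} to obtain solutions with $t=4$, $d\le12$, $\Gcal$ of class $2$, and level at least $\frac12\log_2|\Gcal'|+3$. So Theorem \ref{thminfinite} has the right order of growth for $t=4$, and the exponent $3/2$ in (\ref{mainbound}) cannot be lowered below $1$. We do not know whether it can be lowered to $1$.

\section{Preliminaries on set-theoretic solutions}\label{prelim}

\begin{definition}
A \emph{solution} is a nonempty set $X$, of any cardinality, with an involution $r(x,y)=({}^xy,x^y)$ of $X\times X$ which satisfies the braid relation and for which all the maps $\Lcal_x:y\mapsto{}^xy$ and $y\mapsto y^x$ are bijective. It is \emph{square-free} if $\Lcal_x(x)=x$ for all $x$, and \emph{trivial} if every $\Lcal_x$ is the identity. Its \emph{orbits} are those of $\Gcal=\langle\Lcal_x:x\in X\rangle\le\Sym(X)$.

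The \emph{retraction} $\Ret X$ is the solution induced on the classes of the relation $\Lcal_x=\Lcal_y$. We call $X$ \emph{irretractable} if all these classes are singletons. The level $\mpl X$ is the least $m$, if there is one, with $|\Ret^mX|=1$.
\end{definition}

Retraction preserves square-freeness and does not increase the number of orbits. We write $[g,h]=g^{-1}h^{-1}gh$ for group commutators.

\begin{fact}[{\cite{R05}, \cite[Section 3]{CJO14}}]\label{criterion}
Permutations $\Lcal_x$ $(x\in X)$ of a finite set $X$ come from a solution if and only if
\[
\Lcal_x\Lcal_{\Lcal_x^{-1}(y)}=\Lcal_y\Lcal_{\Lcal_y^{-1}(x)}\qquad\text{for all }x,y\in X.
\]
\end{fact}

\begin{fact}[{\cite[Theorem 6.1]{GC}}]\label{GCfact}
A square-free solution with abelian permutation group and $t<\infty$ orbits has level at most $t$.
\end{fact}

(The theorem is stated there for $t\ge2$. If $t=1$, each $\Lcal_x$ fixes a point of a transitive abelian group, so $|X|=1$.)

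\subsection{The brace of a solution}

For the following see \cite{R07} and \cite[Sections 2 and 4]{CJO14}; for part (3) see also \cite[Section 5]{GI18} and \cite[Section 3]{CT}.

\begin{facts}\label{bracefacts}
Let $(X,r)$ be a solution.
\begin{enumerate}
\item $\Gcal$ is a left brace. That is, it carries an abelian group operation $+$, whose zero is the identity permutation, such that $\lambda_g(h)=gh-g$ defines an action of $\Gcal$ on $(\Gcal,+)$ by automorphisms. The $\Lcal_x$ generate $(\Gcal,+)$, and $\lambda_g(\Lcal_x)=\Lcal_{g(x)}$.
\item Put $\partial_g=\lambda_g-1$ and $g*h=\partial_g(h)=gh-g-h$. An \emph{ideal} is a $\lambda$-invariant normal subgroup of $\Gcal$; it is also an additive subgroup. The sets
\[
\Soc_0=0,\qquad \Soc_{j+1}=\{g: g*h\in\Soc_j\text{ for all }h\in\Gcal\}
\]
form an increasing chain of ideals.
\item The brace of $\Ret^jX$ is $\Gcal/\Soc_j$, and $\Ret^{j+1}X$ is the image of $X$ under $x\mapsto\Lcal_x+\Soc_j$.
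\end{enumerate}
\end{facts}

The \emph{height} of $g\in\Gcal$ is the least $j$ with $g\in\Soc_j$. By (3), if $\Soc_j=\Soc_{j+1}$ then $\Ret^{j+1}X$ is irretractable. A square-free solution in which all $\Lcal_x$ coincide is trivial. So for square-free $X$ and $m\ge1$,
\begin{equation}\label{levelsocle}
\mpl X\le m\iff\Soc_{m-1}=\Gcal .
\end{equation}

\subsection{Central ideals}

An ideal is \emph{central} if it lies in the centre of the multiplicative group $\Gcal$.

\begin{lemma}\label{central}
Let $M$ be a central ideal. Let $T_g$ be the restriction of $\partial_g$ to $M$, write $T_x$ for $T_{\Lcal_x}$, and put $R=\{T_g:g\in\Gcal\}$.
\begin{enumerate}
\item $T_{g+h}=T_g+T_h$ and $T_{g*h}=T_gT_h$. Thus $R$ is a ring, spanned additively by the $T_x$, and $g\mapsto1+T_g$ is an epimorphism from $\Gcal$ onto the group $1+R$.
\item An element $m\in M$ lies in $\Soc_j$ if and only if $R^jm=0$.
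\item If $X$ is square-free and $x,y$ lie in one orbit, then $T_xT_y=0$ and $T_xRT_y=0$.
\item If $X$ is square-free with $t<\infty$ orbits, then $M\subseteq\Soc_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $m\in M$ we have $T_g(m)=gm-g-m=m*g$, which is additive in $g$. Also $1+T_{gh}=(1+T_g)(1+T_h)$ and $gh=g+h+g*h$. This gives (1), and (2) follows by induction on $j$.

Now let $X$ be square-free. For an orbit $Y$ let $M_Y$ be the additive span of the elements $m*\Lcal_y$ with $m\in M$ and $y\in Y$. Since $\lambda_g(m*\Lcal_y)=m*\Lcal_{g(y)}$, the group $M_Y$ is an $R$-submodule of $M$. We claim that every element of $M_Y$ fixes $Y$ pointwise.

First take $u=m*\Lcal_y$. Since $\Lcal_y(y)=y$, we have $\lambda_{\Lcal_y}(u)=u$, and so
\[
\Lcal_yu=\Lcal_y+u=\lambda_m(\Lcal_y)=\Lcal_{m(y)}.
\]
This permutation fixes $m(y)$ and commutes with $m$, so it fixes $y$. Hence $u$ fixes $y$, and as $u$ is central it fixes all of $Y$.

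Next let $K$ be the set of elements of $M_Y$ fixing $Y$ pointwise. If $u\in K$ and $y\in Y$, then $u*(m*\Lcal_y)=m*(u*\Lcal_y)=0$. So $uv=u+v$ for all $v\in M_Y$, and in particular $u^{-1}=-u$. Thus $K$ is an additive subgroup containing the generators of $M_Y$, which proves the claim.

For $x,y\in Y$ we now have $T_yM\subseteq M_Y$ and $T_xM_Y=0$, whence (3). Finally consider $T_{x_1}\cdots T_{x_t}m$. If two of the $x_i$ share an orbit, it is zero by (3). Otherwise it lies in every $M_Y$, so it is the identity permutation, which is the zero of $\Gcal$. Therefore $R^tM=0$, and (4) follows from (2).
\end{proof}

\section{Solutions with abelian permutation group}\label{abelian}

\begin{theorem}\label{thmabelian}
\begin{enumerate}
\item Let $(X,r)$ be a square-free solution of arbitrary cardinality whose permutation group is abelian and generated by $d\ge1$ elements. Then $X$ is a multipermutation solution and $\mpl X\le\mu(d)$.
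\item For every prime $p$ and every $m\ge2$ there is a finite square-free solution of level $m$, with $m$ orbits, whose permutation group is an abelian $p$-group generated by $\binom{m-1}{\lfloor(m-1)/2\rfloor}$ elements.
\end{enumerate}
\end{theorem}

Thus the levels $2,3,4,5,6,\dots$ first occur for groups with $1,2,3,6,10,\dots$ generators. The solutions in (2) also attain the bound of Fact \ref{GCfact}.

\begin{remark}
That an abelian brace is a commutative radical ring is due to Rump \cite{R07}, and this was applied to retractability in \cite{CJO14}. Our count of generators follows the idea behind the Dilworth number of an Artinian ring, see \cite{IW}. Related counts for rings in which every element has square zero go back to Stanley \cite{St}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thmabelian}(1)]
By Lemma \ref{central} with $M=\Gcal$, the structure $(\Gcal,+,*)$ is a commutative ring, and $\Lcal_x*\Lcal_x=0$ for all $x$. Let $N\ge1$, and suppose that $X$ does not have level at most $N$. It suffices to show that $\binom N{\lfloor N/2\rfloor}\le d$.

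By (\ref{levelsocle}) and Lemma \ref{central}(2), there are elements $a_i=\Lcal_{x_i}$ with $w=a_1*\dots*a_N\ne0$. For $S\subseteq\{1,\dots,N\}$ let $a_S$ be the ring product of the $a_i$ with $i\in S$, the empty product acting as $1$. Put $j=\lceil N/2\rceil$, and let $I$ be the additive span of the $a_S$ with $|S|\ge j$. This is a nilpotent subring, and hence a subgroup of the multiplicative group $\Gcal$.

For $g\in I$ define
\[
\Phi(g)=(g*a_{S^c})_{|S|=j},
\]
where $S^c$ is the complement of $S$. If $|T|>j$ then $\Phi(a_T)=0$. If $|T|=j$ then $\Phi(a_T)$ has entry $w$ in position $T$ and $0$ elsewhere. In particular $\Phi(I*I)=0$, so $\Phi(gh)=\Phi(g)+\Phi(h)$. Thus a subgroup of $\Gcal$ maps onto the direct sum of $\binom Nj$ copies of the nonzero cyclic group $\Z w$. Subgroups and quotients of $\Gcal$ are generated by $d$ elements, so $\binom Nj\le d$.
\end{proof}

For part (2) we build solutions from rings. The first lemma is an instance of the general construction in \cite{BCJ}.

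\begin{lemma}\label{ringtosolution}
Let $R$ be a finite commutative ring (without identity) generated by $b_1,\dots,b_N$, where $b_i^2=0$ and $b_1\cdots b_N\ne0$. Then there is a finite square-free solution with $N+1$ orbits, level $N+1$ and permutation group $1+R$.
\end{lemma}

\begin{proof}
Let $X$ be the disjoint union of $X_0=1+R$ and the sets $X_i=b_i(1+R)$. The group $1+R$ acts faithfully on $X$ by multiplication, with these $N+1$ sets as orbits. Put $\hat x=0$ for $x\in X_0$, and $\hat x=x$ otherwise. The map $x\mapsto\hat x$ is equivariant, and its image spans $R$ additively.

Let $\Lcal_x=1+\hat x$. For $g\in1+R$ and $y\in X$ we have
\begin{equation}\label{addition}
g\Lcal_{g^{-1}(y)}=g+\hat y,
\end{equation}
the sum being taken in the ring. With $g=\Lcal_x$ the right-hand side is $1+\hat x+\hat y$, so Fact \ref{criterion} gives a solution. It is square-free because $b_i^2=0$.

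Equation (\ref{addition}) also shows that the $\Lcal_x$ generate $1+R$. Its left-hand side is the brace sum of $g$ and $\Lcal_y$, so $b\mapsto1+b$ is an isomorphism from $R$ to the ring $(\Gcal,+,*)$. As $R^N\ne0=R^{N+1}$, the level is $N+1$ by (\ref{levelsocle}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmabelian}(2)]
Put $N=m-1$ and $\sigma=\binom N{\lfloor N/2\rfloor}$. Let
\[
\Lambda=\Z[a_1,\dots,a_N]/(a_1^2,\dots,a_N^2),\qquad\theta=a_1+\dots+a_N,
\]
and let $U$ be the matrix of multiplication by $\theta$ in the monomial basis.

We recall the well-known fact that $U$ has rank $2^N-\sigma$. The operator $U^\top U-UU^\top$ is multiplication by $N-2j$ in degree $j$. So over $\Q$ the map $U$ is injective on degree $j$ if $j<N/2$, and maps onto degree $j$ if $j>N/2$. Its cokernel therefore has dimension $\sum_{j\le N/2}\big(\binom Nj-\binom N{j-1}\big)=\sigma$.

Choose a nonzero minor of $U$ of order $2^N-\sigma$, and an integer $e\ge2$ such that $p^e$ does not divide it. Put $q=p^{eN+1}$ and $A=\Lambda/(\theta-q)\Lambda$. Since $U$ is nilpotent, $A$ has order $q^{2^N}$. The corresponding minor of $U-q$ is not divisible by $p^e$, so the first $2^N-\sigma$ invariant factors of $U-q$ divide $p^e$. Hence the additive group $p^eA$ is generated by $\sigma$ elements.

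Let $\Gamma_j=1+p^jA$ for $j\ge e$. Then $\Gamma_j/\Gamma_{j+1}\simeq p^jA/p^{j+1}A$, and
\[
(1+p^jb)^p\equiv1+p^{j+1}b\pmod{p^{j+2}A}.
\]
By descending induction, $\Gamma_{e+1}$ consists of $p$th powers of elements of $\Gamma_e$. So the abelian $p$-group $\Gamma_e$, and each of its subgroups, is generated by $\sigma$ elements.

Let $R$ be the subring of $A$ generated by the elements $b_i=p^ea_i$, so that $1+R\le\Gamma_e$. The only $y\in\Lambda\otimes\Q$ with $(\theta-q)y=p^{eN}a_1\cdots a_N$ is $y=-p^{-1}a_1\cdots a_N$, which is not in $\Lambda$. Hence $b_1\cdots b_N\ne0$, and Lemma \ref{ringtosolution} completes the proof.
\end{proof}

\section{Solutions with nonabelian permutation group}\label{general}

\begin{notation}
We write $D=\Gcal'$. Let $\ell$ be the greatest length of a chain
\[
1=D_0<D_1<\dots<D_\ell=D
\]
of normal subgroups of $\Gcal$. When $D$ is finite we put $k=|D|$ and $\kappa=\log_2k$, so that $\ell\le\kappa$. For a multipermutation solution, $\ab X$ denotes the least $n$ such that $\Ret^nX$ has abelian permutation group. Equivalently, it is the least $n$ with $D\subseteq\Soc_n$.
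\end{notation}

We prove three theorems in this section.

\begin{theorem}\label{thmmain}
Let $(X,r)$ be a finite square-free multipermutation solution with $t$ orbits. Suppose that $\Gcal$ is nonabelian and that $\Gcal/\Gcal'$ is generated by $d\geq1$ elements. Then
\[
\mpl X\le\min\{t,\mu(d)\}+\ell\big(2\sqrt\ell+4\log_2\kappa+9\big).
\]
If $\Gcal$ is nilpotent of class $c$, then also
\[
\mpl X\le\min\{t,\mu(d)\}+c\ell\,(4\log_2\kappa+8).
\]
\end{theorem}

\begin{theorem}\label{thmreduction}
Let $(X,r)$ be a finite multipermutation solution with $\Gcal$ nonabelian.
\begin{enumerate}
\item $\ab X\le21\,\ell\kappa^2$.
\item If $X$ is square-free, then $\ab X\le\ell(2\sqrt\ell+4\log_2\kappa+9)$.
\item If $X$ is square-free and $\Gcal$ is nilpotent of class $c$, then $\ab X\le c\ell(4\log_2\kappa+8)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thminfinite}
Let $(X,r)$ be a square-free solution of arbitrary cardinality with $t<\infty$ orbits and $\ell<\infty$. Then $\Ret^{\ell(t+1)}X$ is irretractable or has abelian permutation group. In particular, if $X$ is a multipermutation solution, then
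\[
\mpl X\le t+\ell(t+1).
\]
\end{theorem}

\begin{remark}
The case $\ell=0$ of Theorem \ref{thminfinite} is Fact \ref{GCfact}. In all three theorems the idea is to bound the number of retractions that can pass before $D$ becomes smaller. Until that happens the terms of the socle series are central, and Lemma \ref{central} applies to them.
\end{remark}

\subsection{Computations with actions}

Here $X$ is any finite solution with $k>1$. Let $D*\Gcal$ be the additive span of the elements $z*g$ with $z\in D$ and $g\in\Gcal$. It is $\lambda$-invariant, because $\lambda_h(z*g)=(hzh^{-1})*\lambda_h(g)$. The next lemma says that many elements of $\Gcal$ act on it in nearly the same way.

\begin{lemma}\label{dense}
There is a subset $A\subseteq\Gcal$ with $|A|\ge2^{-2\kappa^2}|\Gcal|$ such that
\[
|(\lambda_u-\lambda_v)(D*\Gcal)|\le2^{12\kappa^2}\qquad\text{for all }u,v\in A.
\]
\end{lemma}

\begin{proof}
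For an endomorphism $\alpha$ of $(\Gcal,+)$ let $\|\alpha\|=|\alpha(\Gcal)|$. Then $\|\alpha\pm\beta\|\le\|\alpha\|\,\|\beta\|$, and $\|\alpha\|$ is unchanged by composition with automorphisms. The conjugates of an element lie in one coset of $D$, so its centralizer has index at most $k$.

\textbf{Step 1.} Let $a,b\in\Gcal$, and put
\[
g=\lambda_a(b)=ab-a,\qquad\xi=\lambda_{ab}-\lambda_a-\lambda_g+1 .
\]
If $y$ commutes with $f$, then $\lambda_f(y)=y+y*f$. So if $y$ commutes with $a$, $b$ and $g$, then $\xi(y)=y*(ab-a-g)=0$. The kernel of $\xi$ therefore has at least $|\Gcal|/k^3$ elements, and $\|\xi\|\le k^3$.

\textbf{Step 2.} Fix a commutator $z=[e,b]$. Let $a$ commute with $e$, let $g$ and $\xi$ be as in Step 1, and put $w=[e,g]\in D$. Since $eab=abez$ and $eg=gew$, we have
\[
\lambda_e\xi-\xi\lambda_e=\lambda_{abe}\partial_z-\lambda_{ge}\partial_w .
\]
Hence
\[
\|\lambda_u\partial_z-\partial_w\|\le k^6,\qquad\text{where } u=e^{-1}(g^{-1}ab)e .
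\]
Different elements $a$ give different elements $u$, because
\[
(ab)^{-1}g=(ab)^{-1}+\lambda_{ab}^{-1}(g)=(ab)^{-1}+\lambda_b^{-1}(b).
\]
There are at least $|\Gcal|/k$ choices of $a$, and at most $k$ values of $w$. Keeping the most frequent value of $w$, we obtain a set $A_z$ with $|A_z|\ge|\Gcal|/k^2$ such that
\begin{equation}\label{onecommutator}
\|(\lambda_u-\lambda_v)\partial_z\|\le k^{12}\qquad\text{for all }u,v\in A_z .
\end{equation}
Every left translate $fA_z$ has the same property.

\textbf{Step 3.} The group $D$ is generated by commutators $z_1,\dots,z_\nu$ with $\nu\le\kappa$. From $\partial_{yz}=\partial_y\lambda_z+\partial_z$ we get $D*\Gcal=\sum_i\partial_{z_i}(\Gcal)$. If $f_1,\dots,f_\nu$ are chosen independently and uniformly in $\Gcal$, the expected size of $A=\bigcap_if_iA_{z_i}$ is at least $k^{-2\nu}|\Gcal|$. Fix a choice attaining this bound. By (\ref{onecommutator}), for $u,v\in A$ the group $(\lambda_u-\lambda_v)(D*\Gcal)$ has order at most $k^{12\nu}$. Since $k^\nu\le2^{\kappa^2}$, the lemma follows.
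\end{proof}

\subsection{The first commutator in the socle series}

In this subsection $X$ is a finite multipermutation solution with $D\ne1$, and $h$ is the least integer with $D\cap\Soc_h\ne1$.

\begin{proposition}\label{gap}
\begin{enumerate}
\item $h\le21\kappa^2$.
\item If $X$ is square-free, then $h\le2\sqrt\ell+4\log_2\kappa+9$.
\item If $X$ is square-free and $\Gcal$ is nilpotent of class $c$, then $h\le c(4\log_2\kappa+8)$.
\end{enumerate}
\end{proposition}

We may assume $h\ge3$. The ideal $M=\Soc_{h-1}$ is central, since $[M,\Gcal]\subseteq M\cap D=1$. Let $T_g$ and $R$ be as in Lemma \ref{central}; the ring $R$ is nilpotent. Put
\[
N=M\cap(D*\Gcal).
\]
This is an $R$-submodule of $M$. Some $z\in D$ has height $h$, so $N$ contains an element $m=z*g$ of height $h-1$. For the set $A$ of Lemma \ref{dense} we have
\begin{equation}\label{smallimage}
|T_{u-v}N|\le2^{12\kappa^2}\qquad\text{for all }u,v\in A,
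\end{equation}
because $T_{u-v}=T_u-T_v$ is the restriction of $\lambda_u-\lambda_v$ to $M$.

\begin{proof}[Proof of Proposition \ref{gap}(1)]
Let $P$ be the proportion of pairs $(g,n)\in\Gcal\times N$ with $T_gn=0$. Fixing $v\in A$ and letting $g$ run over $A-v$, we get $P\ge2^{-14\kappa^2}$ from (\ref{smallimage}).

A submodule of $M$ containing an element of height $j$ contains elements of all smaller heights. So the proportion of $n\in N$ of height $j$ is at most $2^{j-(h-1)}$, and for such $n$ we have $|Rn|\ge2^{j-1}$. The map $g\mapsto T_gn$ is additive with image $Rn$, so
\[
P\le\sum_{j=0}^{h-1}2^{j-h+1}\,2^{1-j}=h\,2^{2-h}.
\]
Thus $h-2-\log_2h\le14\kappa^2$. If $h\ge21$ the left-hand side is at least $2h/3$, so $h\le21\kappa^2$. If $h<21$ this holds because $\kappa\ge1$.
\end{proof}

For the rest of the subsection $X$ is square-free, and $s=h-2$. Since $R^sm\ne0$, there are operators $a_j=T_{x_j}$ with
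\[
a_1a_2\cdots a_s\,m\ne0 .
\]
By Lemma \ref{central}(3), \emph{a product of elements of $R$ in which some $a_j$ occurs twice is zero}. We shall compare the number of nonzero rearrangements of $a_1\cdots a_s\,m$ with the bound (\ref{smallimage}).

For $E\subseteq\{1,\dots,s\}$ let $a_E^{\uparrow}$ and $a_E^{\downarrow}$ be the products of the $a_j$ with $j\in E$, in increasing and in decreasing order of $j$. Empty products equal $1$. Intervals such as $[i,j]$ and $(i,j]$ are intervals of integers.

\begin{definition}
Fix $i\in[1,s]$. For $E\subseteq(i,s]$ put
\[
W(E)=a^{\uparrow}_{[1,i)}\;a^{\downarrow}_E\;a^{\uparrow}_{[i,s]\setminus E}.
\]
Call $E$ \emph{admissible} if $W(E)m\ne0$; thus $\emptyset$ is admissible. An interval $(j,j']$ with $i\le j<j'\le s$ is \emph{free} (for $i$) if for every admissible $E\subseteq(i,j]$ there is a nonempty $F\subseteq(j,j']$ such that $E\cup F$ is admissible.
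\end{definition}

\begin{lemma}\label{freeintervals}
For each $i$, any family of pairwise disjoint free intervals has fewer than $Q=4\log_2\kappa+6$ members.
\end{lemma}

\begin{proof}
Let $q_1$ and $q_2$ be the least integers with $2^{q_1}>2\kappa^2$ and $2^{q_2}>12\kappa^2$. Then
\[
q_1+q_2-1\le\log_2(24\kappa^4)+1<Q .
\]
So it suffices to derive a contradiction from the existence of $q_1+q_2$ disjoint free intervals. Let $j_0$ be the right endpoint of the $q_1$th of them, counting from the left.

Each free interval at least doubles the number of admissible sets, since we may either add a nonempty subset of it or add nothing. Hence there is a family $\Ecal$ of $2^{q_1}$ admissible subsets of $(i,j_0]$. Likewise, for each $E\in\Ecal$ there is a family $\Fcal_E$ of $2^{q_2}$ subsets $F\subseteq(j_0,s]$ with $E\cup F$ admissible. Put
\[
\alpha_{E,F}=a^{\uparrow}_{[1,i)}\,a^{\downarrow}_{E\cup F},\qquad
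\rho_E=a^{\uparrow}_{[i,j_0]\setminus E}\in R,\qquad
\beta_F=a^{\uparrow}_{(j_0,s]\setminus F}.
\]
Then $\alpha_{E,F}\rho_E\beta_F=W(E\cup F)$. Moreover
\begin{equation}\label{triangular}
\alpha_{E,F}\,\rho_{E'}\,\beta_{F'}=0\qquad\text{unless }E\subseteq E'\text{ and }F\subseteq F',
\end{equation}
since otherwise some factor is repeated.

Let $\tau=\sum_{E\in\Ecal}\varepsilon_E\rho_E$, where the coefficients $\varepsilon_E\in\{0,\pm1\}$ are not all zero. We claim that
\begin{equation}\label{largeimage}
|\tau N|\ge2^{2^{q_2}}>2^{12\kappa^2}.
\end{equation}
Choose $E$ maximal under inclusion with $\varepsilon_E\ne0$. Given coefficients $\eta_F\in\{0,\pm1\}$ for $F\in\Fcal_E$, not all zero, choose $F$ maximal with $\eta_F\ne0$. By (\ref{triangular}),
\[
\alpha_{E,F}\,\tau\Big(\sum_{F'\in\Fcal_E}\eta_{F'}\beta_{F'}m\Big)=\pm W(E\cup F)m\ne0 .
\]
So $\tau$ takes different values on the $2^{2^{q_2}}$ subset sums of the elements $\beta_Fm\in N$, $F\in\Fcal_E$. This proves (\ref{largeimage}).

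For each subfamily $\Ecal'\subseteq\Ecal$ choose $g(\Ecal')\in\Gcal$ with $T_{g(\Ecal')}=\sum_{E\in\Ecal'}\rho_E$. By (\ref{smallimage}) and (\ref{largeimage}), the additive translates $A+g(\Ecal')$ are pairwise disjoint. Hence $2^{2^{q_1}}\le|\Gcal|/|A|\le2^{2\kappa^2}$, contrary to the choice of $q_1$.
\end{proof}

It remains to produce free intervals. Suppose that $\rho\in R$ is a linear combination of products which all involve $a_i$. Then $\rho^2=0$ and $\rho R\rho=0$, so in the group $1+R$ we have
\begin{equation}\label{commutator}
[1+\rho,1+a_j]=(1-\rho)(1-a_j)(1+\rho)(1+a_j)=1+\rho a_j-a_j\rho .
\end{equation}

\begin{proof}[Proof of Proposition \ref{gap}(2)]
Call a pair $(i,j)$ with $1\le i<j\le s$ \emph{blocked} if $(j-1,j]$ is not free for $i$. We show that at most $\ell$ pairs are blocked.

For a blocked pair there is an admissible $E\subseteq(i,j)$ such that $E\cup\{j\}$ is not admissible. Put $\rho=a_E^{\downarrow}a^{\uparrow}_{[i,j)\setminus E}$ and $\gamma_{ij}=\rho a_j-a_j\rho$. Then
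\begin{equation}\label{witness}
a^{\uparrow}_{[1,i)}\,\gamma_{ij}\,a^{\uparrow}_{(j,s]}\,m=W(E)m-W(E\cup\{j\})m\ne0 ,
\end{equation}
and $1+\gamma_{ij}\in(1+R)'$ by (\ref{commutator}).

List the blocked pairs in nonincreasing order of $j-i$. Let $I_\nu$ be the two-sided ideal of $R$ generated by the elements $\gamma_{ij}$ of the first $\nu$ pairs, with $I_0=0$. Suppose that $(i,j)$ is the $\nu$th pair. For every earlier pair $(i',j')$, the interval $[i',j']$ contains an index outside $[i,j]$. Therefore $a^{\uparrow}_{[1,i)}I_{\nu-1}a^{\uparrow}_{(j,s]}=0$, and (\ref{witness}) gives $\gamma_{ij}\notin I_{\nu-1}$. Since $D$ maps onto $(1+R)'$, the groups
\[
\{z\in D:T_z\in I_\nu\}\qquad(\nu=0,1,2,\dots)
\]
form a strictly increasing chain of normal subgroups of $\Gcal$. So there are at most $\ell$ blocked pairs.

If $s<\lceil\sqrt\ell\,\rceil$ there is nothing to prove. Otherwise some $i\le\lceil\sqrt\ell\,\rceil$ is the first entry of at most $\sqrt\ell$ blocked pairs. For this $i$ there are at least $s-i-\sqrt\ell$ free intervals of length one. By Lemma \ref{freeintervals} we get $s<2\sqrt\ell+1+Q$, that is, $h<2\sqrt\ell+4\log_2\kappa+9$.
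\end{proof}

\begin{proof}[Proof of Proposition \ref{gap}(3)]
Take $i=1$. We show that every interval $(j,j+c]$ with $1\le j\le s-c$ is free. Let $E\subseteq(1,j]$ be admissible, and put $\rho=a_E^{\downarrow}a^{\uparrow}_{[1,j]\setminus E}$. The group $1+R$ has class at most $c$, so
\[
[\dots[[1+\rho,1+a_{j+1}],1+a_{j+2}],\dots,1+a_{j+c}]=1 .
\]
Expand this by (\ref{commutator}), subtract $1$, and apply the result to $a^{\uparrow}_{(j+c,s]}m$. We obtain
\[
\sum_{F\subseteq(j,j+c]}(-1)^{|F|}\,W(E\cup F)m=0 .
\]
The term with $F=\emptyset$ is nonzero, so some other term is nonzero, as required.

Lemma \ref{freeintervals} now gives $\lfloor(s-1)/c\rfloor<Q$, so $s<c(Q+1)$. As $c\ge2$, it follows that $h=s+2<c(Q+2)$.
\end{proof}

\subsection{Proofs of the theorems}

Suppose that $D\cap\Soc_n\ne1$. The permutation group $\Gcal/\Soc_n$ of $\Ret^nX$ has commutator subgroup isomorphic to $D/(D\cap\Soc_n)$. So passing from $X$ to $\Ret^nX$ lowers $\ell$ by at least one, and increases none of $t$, $\kappa$ and $c$.

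\begin{proof}[Proof of Theorem \ref{thmreduction}]
With $h$ as in Proposition \ref{gap}, we have $\ab X=h+\ab(\Ret^hX)$. Repeating this step at most $\ell$ times, we reach a solution with abelian permutation group. The bounds in Proposition \ref{gap} are nondecreasing in $\ell$, $\kappa$ and $c$, so they apply at each step with the original values of these parameters.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
Let $n=\ab X$. The solution $\Ret^nX$ is square-free with at most $t$ orbits, and its permutation group is a quotient of $\Gcal/\Gcal'$. By Fact \ref{GCfact} and Theorem \ref{thmabelian}, its level is at most $\min\{t,\mu(d)\}$. Hence $\mpl X\le\min\{t,\mu(d)\}+n$, and Theorem \ref{thmreduction} bounds $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thminfinite}]
Both alternatives in the conclusion persist under further retraction. We use induction on $\ell$, the case $\ell=0$ being clear.

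If $D\cap\Soc_{t+1}\ne1$, apply the inductive hypothesis to $\Ret^{t+1}X$. If $D\cap\Soc_{t+1}=1$, then $\Soc_{t+1}$ is a central ideal. Lemma \ref{central}(4) then gives $\Soc_{t+1}=\Soc_t$, so $\Ret^{t+1}X$ is irretractable.

An irretractable multipermutation solution is a single point. So the last assertion follows from Fact \ref{GCfact}.
\end{proof}

\section{Solutions with permutation group of class 2}\label{classtwo}

We now show that the terms involving $\Gcal'$ are needed, and that the multipermutation hypothesis in Theorem \ref{thmmain} cannot be dropped. The construction is a variant of that in \cite{BCJO}, which in turn generalizes Vendramin's example \cite{V}.

\begin{construction}\label{constr}
Let $p$ be a prime, let $n\ge2$, and let $K=\Z/p^n\Z$. Fix $\varepsilon\in\{1,p\}$. Put $X_i=\{i\}\times K\times K$ for $1\le i\le4$, and let $X$ be the union of these sets. Let $i\mapsto i'$ be the permutation $(1\,2)(3\,4)$. For $x=(i,u,v)$ define
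\[
\Lcal_x(j,a,b)=
\begin{cases}
(j,a,b)&\text{if }j=i,\\
(j,\,a,\,b+1+(-1)^i\varepsilon(a-u))&\text{if }j=i',\\
(j,\,a+v,\,b)&\text{otherwise.}
\end{cases}
\]
\end{construction}

\begin{theorem}\label{thmexample}
Construction \ref{constr} defines a square-free solution with four orbits, each of which is a trivial solution. The group $\Gcal$ is a $p$-group of class $2$, generated by at most $12$ elements.
\begin{enumerate}
\item If $\varepsilon=1$, then $X$ is irretractable.
\item If $\varepsilon=p$, then $\mpl X=2n+1$ and $|\Gcal'|\le p^{4(n-1)}$. In particular
\[
\mpl X\ge\tfrac12\log_p|\Gcal'|+3\ge\tfrac12\ell+3 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $x=(i,u,v)$ and $y=(j,a,b)$, and put $P(x,y)=\Lcal_x\Lcal_{\Lcal_x^{-1}(y)}$. By Fact \ref{criterion} we must check that $P(x,y)=P(y,x)$.

\textbf{Case 1.} $j=i$. Then $P(x,y)=\Lcal_x\Lcal_y$, and these two permutations commute.

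\textbf{Case 2.} $j=i'$. The element $\varphi=1+(-1)^i\varepsilon(a-u)$ is symmetric in $x$ and $y$. The permutation $P(x,y)$ agrees with $\Lcal_y$ on $X_i$ and with $\Lcal_x$ on $X_j$. On the other two sets it adds $v+b-\varphi$ to the middle coordinate. This description is symmetric.

\textbf{Case 3.} $j\notin\{i,i'\}$. Here $\Lcal_x^{-1}(y)=(j,a-v,b)$ and $\Lcal_y^{-1}(x)=(i,u-b,v)$. On $X_j$ both $P(x,y)$ and $P(y,x)$ add $v$ to the middle coordinate. On $X_{j'}$ both are given by
\[
(j',f,g)\mapsto\big(j',\,f+v,\,g+1+(-1)^j\varepsilon(f+v-a)\big).
\]
By symmetry they also agree on $X_i$ and $X_{i'}$.

So $X$ is a solution. Its orbits are the sets $X_i$. Each acts trivially on itself, so $X$ is square-free. On each orbit, $\Gcal$ acts by maps of the form
\[
(a,b)\mapsto(a+\alpha,\;b+\varepsilon\beta a+\gamma),\qquad\alpha,\beta,\gamma\in K .
\]
These maps form a $p$-group of class $2$, which has a normal series with three cyclic factors and a commutator subgroup of order $|\varepsilon K|$. Since $\Gcal$ embeds in its fourth direct power, $\Gcal$ has class at most $2$, needs at most $12$ generators, and satisfies $|\Gcal'|\le|\varepsilon K|^4$. It is nonabelian, since $\Lcal_{(1,0,1)}$ and $\Lcal_{(3,0,0)}$ do not commute on $X_4$.

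The only orbit on which $\Lcal_{(i,u,v)}$ changes a last coordinate is $X_{i'}$. So this permutation determines, and is determined by, $i$, $\varepsilon u$ and $v$. This proves (1).

Now let $\varepsilon=p$. For $0\le e\le f\le n$ with $f\le e+1$, the same formulae define a quotient solution $X(e,f)$ on $\{1,2,3,4\}\times\Z/p^e\Z\times\Z/p^f\Z$. If $f\ge1$, the permutation $\Lcal_{(i,u,v)}$ of $X(e,f)$ determines, and is determined by, $i$, the class of $u$ modulo $p^{f-1}$, and the class of $v$ modulo $p^e$. Hence $\Ret X(e,f)=X(f-1,e)$. The successive retracts of $X=X(n,n)$ are therefore
\[
X(n-1,n),\quad X(n-1,n-1),\quad\dots,\quad X(0,1),\quad X(0,0).
\]
The last of these is $\Ret^{2n}X$, and it is the trivial solution on four points. Thus $\mpl X=2n+1$.
\end{proof}

By Theorem \ref{thmabelian}(2), the term $\min\{t,\mu(d)\}$ in (\ref{mainbound}) is exact. By Theorem \ref{thmexample}, the error term must have order at least $\log|\Gcal'|$. Our upper bounds exceed this by a factor $(\log|\Gcal'|)^{1/2}$ in general, and by a factor $\log\log|\Gcal'|$ for groups of bounded class. We have not been able to remove these factors.

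\begin{openquestions}
\begin{enumerate}
\item Is there an absolute constant $C$ such that $\mpl X\le t+C\log|\Gcal'|$ for all finite square-free multipermutation solutions?
\item Does Theorem \ref{thmreduction} hold for infinite solutions with $\Gcal'$ finite? The proof of Lemma \ref{dense} uses the finiteness of $\Gcal$.
\end{enumerate}
\end{openquestions}

\end{document}
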